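# Hodge modules and symbolic powers: a two-sided comparison of the Hodge and Ext filtrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Dirks and Olano proved that the Hodge filtration on the local cohomology of the structure sheaf of a smooth variety is contained in the symbolic Ext filtration. We extend their theorem to arbitrary complexes of mixed Hodge modules and to singular ambient varieties. We also prove an effective converse, so that the two filtrations are linearly equivalent. As an application we obtain characteristic zero versions of theorems of Huneke–Sharp and Peskine–Szpiro.

## 1. Introduction

Let $Y$ be a smooth irreducible complex variety of dimension $n$. Subvarieties are closed and reduced, and may be reducible. By the Zariski–Nagata theorem [Ei, §3.9], the symbolic power $I_X^{(k)}$ of the ideal of a subvariety $X$ consists of the functions vanishing to order at least $k$ at every closed point of $X$. We put $I_X^{(k)}=\mathcal O_Y$ for $k\le 0$. Let $X_p$ be the subscheme defined by $I_X^{(p+1)}$, so that $X_0=X$ and $Y_p=Y$.

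We write $\mathrm{MHM}(X)$ for the category of algebraic mixed Hodge modules on $Y$ supported on $X$. A Hodge module and its underlying left $\mathcal D_Y$-module are denoted by the same letter. The module $\mathcal O_Y$ has weight $n$, with $F_{-1}=0$ and $F_0=\mathcal O_Y$.

### Known results

The Ext filtration $E_p$ on $\mathcal H^q_X(\mathcal O_Y)$ is the image of $\mathcal Ext^q(\mathcal O_Y/I_X^{p+1},\mathcal O_Y)$. Symbolic powers give a smaller filtration $E^{\rm symb}_p$.

For divisors, the containment $F_p\subseteq E_p$ is due to Saito [Sa93], following Deligne–Dimca [DD]. Mustață and Popa [MP22] proved it for $q=\operatorname{codim}X$ and for $p=0$, and asked whether it always holds. The best general result is the main theorem of Chen, Dirks and Olano [CDO]: the inclusion of $F_p$ factors as

$$F_p\mathcal H^q_X(\mathcal O_Y)\hookrightarrow \mathcal Ext^q_{\mathcal O_Y}(\mathcal O_Y/I_X^{(p+1)},\mathcal O_Y)\to\mathcal H^q_X(\mathcal O_Y).\tag{1}$$

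The three filtrations are compared for determinantal varieties in [Det, §8]. For other coefficients, the Hodge filtration has been studied through the $V$-filtration when $X$ is a divisor [DP] or is smooth [CD]. I know of no earlier general result with coefficients, and of no general bound for $E$ in terms of $F$.

### New results

The starting point strengthens Saito's lemma $I_XF_pN\subseteq F_{p-1}N$.

**Theorem 1.** *For all $N\in\mathrm{MHM}(X)$, $k\ge0$ and $p\in\mathbb Z$,*
$$I_X^{(k)}\cdot F_pN\subseteq F_{p-k}N .$$
*No larger ideal has this property for all $N$ and $p$.*

Call a complex $M$ of mixed Hodge modules *normalized* if $F_{-1}\mathcal H^jM=0$ for all $j$. Every bounded complex becomes normalized after a Tate twist. If $M\in D^b\mathrm{MHM}(Z)$ is normalized, we identify $F_pM$ with the quasi-isomorphic complex $F_pM/F_{-1}M$. By Theorem 1, this is a complex of $\mathcal O_{Z_p}$-modules.

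Theorem 1 also makes $\widetilde M=\bigoplus_pF_pM\,z^p$ a complex of graded modules over the extended symbolic Rees algebra
$$\mathcal R_Z=\bigoplus_{k\in\mathbb Z}I_Z^{(k)}z^{-k}\subseteq\mathcal O_Y[z^{\pm1}],\qquad \deg z=1 .$$
We have $\mathcal R_Y=\mathcal O_Y[z]$, and $\mathcal R_Z\subseteq\mathcal R_X$ when $X\subseteq Z$.

**Theorem 2 (arbitrary coefficients, singular ambient variety).** *Let $X\subseteq Z\subseteq Y$ be subvarieties and let $M\in D^b\mathrm{MHM}(Z)$ be normalized. Let $p\ge0$ and $q\in\mathbb Z$.*

*(a) The module $\mathcal H^q_X(M)$ is normalized. The inclusion of its $p$-th Hodge piece factors, functorially in $M$, as*
$$F_p\mathcal H^q_X(M)\overset{\sigma_p}{\hookrightarrow}\mathcal Ext^q_{\mathcal O_{Z_p}}(\mathcal O_{X_p},F_pM)\to\mathcal H^q_X(M).$$

*(b) There is a functorial injection of graded $\mathcal R_X$-modules*
$$\bigoplus_pF_p\mathcal H^q_X(M)\,z^p\hookrightarrow\mathcal Ext^q_{\mathcal R_Z}(\mathcal R_X,\widetilde M).$$
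*In degree $p$, its composite with the natural map to $\mathcal H^q_X(M)$ is the inclusion.*

*(c) Suppose $Z=Y$ and $M$ is a single module. Then $\mathcal Ext^q_{\mathcal R_Y}(\mathcal R_X,\widetilde M)_p$ has a finite filtration whose graded pieces are subquotients of*
$$\mathcal Ext^q_{\mathcal O_Y}(\mathcal O_Y/I_X^{(p-a+1)},\operatorname{gr}^F_aM),\qquad 0\le a\le p.$$
*As $p$ varies, its images in $\mathcal H^q_X(M)$ form a filtration compatible with $F_\bullet\mathcal D_Y$.*

The factorization (1) is the case $Z=Y$, $M=\mathcal O_Y$. Our proof does not use (1) or the Du Bois complex. Even for $\mathcal H^q_X(\mathcal O_Y)$, singular choices of $Z$ give upper bounds that can be strictly smaller than $E_p^{\rm symb}$ (Example 8).

For the converse, let $\emptyset\ne X\subsetneq Y$ and $I=I_X$. Let $\mu:Y'\to Y$ be a projective log resolution of $I$ that is an isomorphism over $Y\setminus X$. Write
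$$I\mathcal O_{Y'}=\mathcal O_{Y'}(-G),\qquad G=\sum a_iD_i,\qquad K_{Y'/Y}=\sum k_iD_i .$$
If $I$ is locally generated by $r$ elements, put $s=\min(n,r)$ and
$$m(p)=\max_{y\in Y'}\ \sum_{D_i\ni y}\max\{0,\ (p+s)a_i-k_i-1\}.$$
Thus $m(p)\le e(p+s)$, where $e$ is the maximal multiplicity of $G$ at a point.

**Theorem 3 (the converse).** *(a) Let $p\ge0$ and $m\ge m(p)$. Then $I^{(m+1)}\subseteq I^{p+1}$, and for every $q$ the induced map on Ext sheaves factors as*
$$\mathcal Ext^q(\mathcal O_Y/I^{p+1},\mathcal O_Y)\to F_m\mathcal H^q_X(\mathcal O_Y)\overset{\sigma_m}{\hookrightarrow}\mathcal Ext^q(\mathcal O_Y/I^{(m+1)},\mathcal O_Y).$$
*Consequently*
$$F_p\subseteq E_p^{\rm symb}\subseteq E_p\subseteq F_{m(p)}\quad\text{on }\mathcal H^q_X(\mathcal O_Y).$$
*Moreover, a section of $\mathcal Ext^q(\mathcal O_Y/I^{p+1},\mathcal O_Y)$ that vanishes in local cohomology already vanishes in $\mathcal Ext^q(\mathcal O_Y/I^{(m(p)+1)},\mathcal O_Y)$.*

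*(b) Let $M\in\mathrm{MHM}(Y)$ be normalized, and let $E_p\subseteq\mathcal H^q_X(M)$ be the image of $\mathcal Ext^q(\mathcal O_Y/I^{p+1},F_pM)$. There is an integer $c$ such that $F_p\subseteq E_p\subseteq F_{c(p+1)}$ for all $p\ge0$.*

The bound $m(p)$ is optimal for every $p$ when $X$ is smooth and irreducible, or is a simple normal crossing divisor (Example 9). Eisenbud, Mustață and Stillman [EMS] asked when Ext injects into local cohomology. The last assertion of (a) bounds the failure of injectivity for every $X$.

Now let $J$ be an ideal in a regular local ring $S$. In characteristic $p$, the Bass numbers of $H^q_J(S)$ are bounded by those of $\operatorname{Ext}^q_S(S/J,S)$ [HS], and $\operatorname{cd}(S,J)\le\operatorname{pd}S/J$ [PS]. Here $\operatorname{cd}(S,J)$ is the largest $q$ with $H^q_J(S)\neq0$.

Both statements fail in characteristic zero. For $S$ of dimension $n$ and essentially of finite type over $\mathbb C$, Varbaro [Va] (in the graded case) and Dao–Takagi [DT] proved
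$$\operatorname{cd}(S,J)\le\max\{\operatorname{pd}S/J,\ n-3\}.$$
We show that both characteristic $p$ statements hold once $J$ lies in an explicit symbolic power of its radical.

**Theorem 4.** *Let $S$ be a regular local ring essentially of finite type over $\mathbb C$, with dimension $n$ and residue field $\kappa$. Let $k\ge1$. Let $J_1,\dots,J_r$ be ideals with radicals $I_1,\dots,I_r$, such that $J_\nu\subseteq I_\nu^{(k)}$. Put*
$$T=H^{q_r}_{I_r}(\cdots H^{q_1}_{I_1}(S)),\qquad A=\operatorname{Ext}^{q_r}_S(S/J_r,\cdots\operatorname{Ext}^{q_1}_S(S/J_1,S)).$$
*Let $q=\sum q_\nu$, $i\ge0$ and $d=n-q-i$. The natural map*
$$\operatorname{Ext}^i_S(\kappa,A)\to\operatorname{Ext}^i_S(\kappa,T)$$
*is surjective if $k>d$. Its image has at least half the dimension of the target if $2k>d$. When $r=1$ and $i\le1$, both assertions hold with $d-1$ in place of $d$.*

**Corollary 5.** *Let $S$ be as above, and let $J$ be a proper ideal with radical $I$ such that $J\subseteq I^{(k)}$, where $k\ge1$. Then*
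$$\operatorname{Ass}H^q_I(S)\subseteq\operatorname{Ass}\operatorname{Ext}^q_S(S/J,S)\qquad\text{for all }q\ge n-2k.$$
*In particular,*
$$\operatorname{cd}(S,I)\le\max\{\operatorname{pd}S/J,\ n-2k-1\}.$$

For $k=1$, the last inequality is the theorem of Varbaro and Dao–Takagi.

## 2. Background

We use the following standard facts about mixed Hodge modules.

**(H1)** The functors $F_p$ and $W_w$ are exact. Hence $\mathcal H^qF_pM=F_p\mathcal H^qM$ for a complex $M$. The functor $\operatorname{rat}$ to perverse sheaves is exact and faithful, and it commutes with direct and inverse images [Sa90].

**(H2)** The functor $D^b\mathrm{MHM}(X)\to D^b\mathrm{MHM}(Y)$ is fully faithful. Its essential image consists of the complexes whose cohomology is supported on $X$ [Sa90, (4.2.10)]; this is Saito's version of a theorem of Beilinson. Such a complex is therefore isomorphic to one whose *terms* are supported on $X$.

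The functor has a right adjoint $i^!$ [Sa90, §4.4]. On underlying $\mathcal D$-modules, the counit $i_*i^!M\to M$ is $R\Gamma_XM\to M$. This defines the Hodge module $\mathcal H^q_X(M)$.

**(H3)** If $N\in\mathrm{MHM}(X)$, then $I_XF_pN\subseteq F_{p-1}N$ [Sa88, Lemme 3.2.6].

**(H4)** Let $\mu:Y'\to Y$ be a projective morphism of smooth varieties. The filtered complex underlying $\mu_*K$ is the filtered $\mathcal D$-module direct image [Sa88, §2.3], [Sa90, Theorems 2.14 and 4.3]. On the associated right modules it is
$$R\mu_*\big((\omega_{Y'}\otimes K)\otimes^L_{\mathcal D_{Y'}}\mathcal D_{Y'\to Y}\big).$$
For the projection $\pi:\mathbb P^d\times Y\to Y$, it is $R\pi_*\mathrm{DR}_\pi K$. Here $F_p\mathrm{DR}_\pi K$ has the terms $\Omega^j_\pi\otimes F_{p+j}K$, placed in de Rham degree $j-d$.

**(H5)** If a module $M$ has weights $\ge w$, then $\mathcal H^qi^!M$ has weights $\ge w+q$ [Sa90, §4.5].

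**(H6)** If $D$ is a reduced simple normal crossing divisor, then $F_m\mathcal O(*D)=F_m\mathcal D\cdot\mathcal O(D)$ [MP19, §8].

A mixed Hodge module $N$ supported at a closed point comes from a rational mixed Hodge structure $V$. In local coordinates,
$$N=\bigoplus_\alpha\partial^\alpha V_{\mathbb C},\qquad F_pN=\bigoplus_\alpha\partial^\alpha F^{\,n-p+|\alpha|}V_{\mathbb C}.$$
It is an injective module over the local ring of the point, with socle $V_{\mathbb C}$.

We also use two adjunctions.

**Lemma 6.** *(i) If $A\in D^+(\mathcal O_Y)$ is acyclic off $X$, every morphism $A\to M$ in $D^+(\mathcal O_Y)$ lifts uniquely to $R\Gamma_XM$.*

*(ii) Let $\mathcal A\to\mathcal B$ be a homomorphism of sheaves of commutative rings, possibly graded. Let $N\in D^+(\mathcal B)$ and $M\in D^+(\mathcal A)$. Every morphism $N\to M$ in $D^+(\mathcal A)$ is the composite of a unique morphism $N\to R\mathcal Hom_{\mathcal A}(\mathcal B,M)$ in $D^+(\mathcal B)$ with evaluation at $1$.*

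*Proof.* For (i), let $j:Y\setminus X\to Y$. Use the triangle $R\Gamma_XM\to M\to Rj_*j^*M$ and the vanishing of $\operatorname{Hom}(A,Rj_*j^*M[t])$ for all $t$. For (ii), restriction of scalars is exact and has right adjoint $\mathcal Hom_{\mathcal A}(\mathcal B,-)$. ∎

In the graded case, $\mathcal Hom$ is the direct sum of the sheaves of homogeneous homomorphisms. Every natural map from an Ext sheaf to local cohomology in this paper is obtained by applying (i) to evaluation at $1$.

## 3. Proof of Theorem 1

The idea is to embed $N$ in the direct image of a complex supported on a local complete intersection, where symbolic and ordinary powers agree.

We may assume that $Y$ is affine, $\emptyset\neq X\ne Y$ and $k\ge1$. Let $f\in I_X^{(k)}$. Choose a projective log resolution $\mu:Y'\to Y$ of $I_X$ and put $D=\mu^{-1}(X)_{\rm red}$. Factor $\mu$ as
$$Y'\overset{\gamma}{\hookrightarrow}P=\mathbb P^d\times Y\xrightarrow{\ \pi\ }Y .$$

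Since $D$ is a reduced divisor in the smooth variety $Y'$, it is a reduced local complete intersection in $P$. Let $I_D\subseteq\mathcal O_P$ be its ideal. Each $I_D^j/I_D^{j+1}$ is locally free over $\mathcal O_D$. Hence $\mathcal O_P/I_D^k$ has no embedded points, and $I_D^k=I_D^{(k)}$.

The function $\pi^*f$ vanishes to order at least $k$ at every point of $\pi^{-1}(X)\supseteq D$. Therefore $\pi^*f\in I_D^k$.

The cohomology of $\gamma_*\mu^*N$ is supported on $D$. By (H2), we can represent this object by a bounded complex $K$ with terms in $\mathrm{MHM}(D)$. Applying (H3) $k$ times to each term gives
$$(\pi^*f)\,F_pK\subseteq F_{p-k}K .$$

Multiplication by $\pi^*f$ commutes with the relative de Rham differential. It therefore gives a map of complexes $F_p\mathrm{DR}_\pi K\to F_{p-k}\mathrm{DR}_\pi K$. By (H4), the module
$$N'=\mathcal H^0\pi_*K=\mathcal H^0\mu_*\mu^*N$$
satisfies $fF_pN'\subseteq F_{p-k}N'$.

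Since $\mu$ is a proper birational map of smooth varieties, the trace splits $\mathbb Q_Y\to R\mu_*\mathbb Q_{Y'}$. By the projection formula, $\operatorname{rat}N\to R\mu_*\mu^*\operatorname{rat}N$ also splits. By (H1), the adjunction morphism $N\to N'$ is therefore injective and strict. Hence
$$fF_pN\subseteq N\cap F_{p-k}N'=F_{p-k}N .$$

For maximality, let $x\in X$ be a closed point and take $N=\mathcal H^n_x(\mathcal O_Y)$. Then $F_{-1}N=0$, and the annihilator of $F_{k-1}N$ is $\mathfrak m_x^k$. A function lowering every Hodge filtration by $k$ thus lies in $\mathfrak m_x^k$ for all such $x$. It therefore lies in $I_X^{(k)}$. ∎

## 4. Proof of Theorem 2

By (H2), there are a bounded complex $N$ with terms in $\mathrm{MHM}(X)$ and a morphism $\varepsilon:N\to M$ in $D^b\mathrm{MHM}(Z)$ whose underlying morphism is $R\Gamma_XM\to M$. In the derived categories, these data are functorial in $M$.

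**Proof of (a).** The composite $F_{-1}N\to N\to M$ factors through the acyclic complex $F_{-1}M$, so it is zero in $D^+(\mathcal O_Y)$. By the uniqueness in Lemma 6(i), the morphism $F_{-1}N\to N$ is zero. It is also injective on cohomology, by (H1). Hence $N$ is normalized.

By Theorem 1 and (H1), $F_p/F_{-1}$ is an exact functor from $\mathrm{MHM}(Z)$ to $\mathcal O_{Z_p}$-modules. It takes $\mathrm{MHM}(X)$ to $\mathcal O_{X_p}$-modules. Applied to $\varepsilon$, it gives a morphism in $D^b(\mathcal O_{Z_p})$ whose source is a complex of $\mathcal O_{X_p}$-modules.

Both $N$ and $M$ are normalized, so Lemma 6(ii) gives a factorization of $F_p\varepsilon$ as
$$F_pN\longrightarrow R\mathcal Hom_{\mathcal O_{Z_p}}(\mathcal O_{X_p},F_pM)\longrightarrow F_pM .\tag{2}$$

The middle term is acyclic off $X$, so it maps naturally to $R\Gamma_XM$. The resulting morphism $F_pN\to R\Gamma_XM$ and the inclusion $F_pN\to N\simeq R\Gamma_XM$ lift the same morphism to $M$. They are equal by Lemma 6(i). Taking cohomology and using (H1) proves (a).

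**Proof of (b).** The Rees construction is an exact functor from $\mathrm{MHM}(Z)$ to graded $\mathcal R_Z$-modules. By Theorem 1, it takes $\mathrm{MHM}(X)$ to graded $\mathcal R_X$-modules. Lemma 6(ii) factors $\widetilde\varepsilon$ as
$$\widetilde N\to R\mathcal Hom_{\mathcal R_Z}(\mathcal R_X,\widetilde M)\to\widetilde M,$$
with the first arrow $\mathcal R_X$-linear. The last paragraph of the proof of (a) applies in each degree, once we know that the middle term is acyclic on $U=Y\setminus X$.

Fix a degree $p$. On $U$ we have $\mathcal R_X=\mathcal R_Z[z^{-1}]$, and there is a free resolution
$$0\to\bigoplus_{k>p}\mathcal R_Z\,e'_k\to\bigoplus_{k>p}\mathcal R_Z\,e_k\to\mathcal R_X\to0 .$$
Here $e_k$ and $e'_k$ have degree $-k$. The maps are $e'_k\mapsto e_k-ze_{k+1}$ and $e_k\mapsto z^{-k}$.

Let $K$ be a bounded below graded injective resolution of $\widetilde M$. Applying $\mathcal Hom(-,K)_p$ to either free module gives $\prod_{j<0}K_j$. For $j<0$, the complex $K_j\simeq F_jM$ is a bounded below acyclic complex of flasque sheaves. Its sections over every open set therefore form an acyclic complex. So the product is acyclic, which proves (b).

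**Proof of (c).** Write $I=I_X$. The same formulas give an exact sequence of graded $\mathcal O_Y[z]$-modules on all of $Y$:
$$0\to\bigoplus_{k\ge0}I^{(k+1)}[z]\,e'_k\to\bigoplus_{k\ge0}I^{(k)}[z]\,e_k\to\mathcal R_X\to0 .\tag{3}$$

Let $Q$ be a graded $\mathcal O_Y[z]$-module. Take a bounded below resolution $Q\to K$ whose terms are $\mathcal O_Y$-injective in each graded degree. Then $R\mathcal Hom(\mathcal R_X,Q)_p$ is the total complex of
$$\prod_{k\ge0}\mathcal Hom(I^{(k)},K_{p-k})\to\prod_{k\ge0}\mathcal Hom(I^{(k+1)},K_{p-k}),\qquad(\phi_k)\mapsto(\phi_k-z\phi_{k+1}).\tag{4}$$
For a graded injective resolution, this follows from (3). Any other such $K$ maps to a graded injective resolution by a homotopy equivalence in each graded degree, so it gives the same answer.

We use (4) in two cases.

* If $Q_j=0$ for all $j\le p$, then (4) is acyclic.
* Suppose $Q=z^aL[z]$ for an $\mathcal O_Y$-module $L$, with $a\le p$. Take $K=z^aL^\bullet[z]$, where $L^\bullet$ is an injective resolution of $L$. Then (4) is $\mathcal Hom(-,L^\bullet)$ applied to the two-term complex
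$$\bigoplus_{k=0}^{p-a}I^{(k+1)}e'_k\to\bigoplus_{k=0}^{p-a}I^{(k)}e_k,\qquad e'_k\mapsto e_k-e_{k+1},$$
where $e_{p-a+1}=0$. Summing coordinates shows that this complex resolves $\mathcal O_Y/I^{(p-a+1)}$. So (4) computes $R\mathcal Hom(\mathcal O_Y/I^{(p-a+1)},L)$.

Filter $\widetilde M$ by the submodules $\bigoplus_jF_{\min(j,a)}M\,z^j$ for $-1\le a\le p$. The successive quotients are $z^a(\operatorname{gr}^F_aM)[z]$. The quotient of $\widetilde M$ by the last submodule vanishes in degrees $\le p$. The two cases above now give the first assertion of (c).

For the second assertion, let $\widetilde{\mathcal D}=\bigoplus_p F_p\mathcal D_Y\,z^p$. Derivations send $I^{(k)}$ into $I^{(k-1)}$, so $\mathcal R_X$ is a graded $\widetilde{\mathcal D}$-module. Resolve $\widetilde M$ by a complex $K$ of graded injective $\widetilde{\mathcal D}$-modules. Its terms are graded injective over $\mathcal O_Y[z]$, because $\widetilde{\mathcal D}$ is flat over that ring.

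The Leibniz rule makes $\mathcal Hom_{\mathcal O_Y[z]}(\mathcal R_X,K)$ a complex of $\widetilde{\mathcal D}$-modules. Evaluation at $1$ is $\widetilde{\mathcal D}$-linear, and so is the map it induces on local cohomology. The image of the Ext sheaf in $\mathcal H^q_X(M)[z^{\pm1}]$ is therefore a graded $\widetilde{\mathcal D}$-submodule. This is the required compatibility. ∎

**Example 7 (divisors).** Let $Z=Y$ and $I_X=(f)$ with $f\neq0$, and let $M$ be a module. Then (3) is a free resolution. In degree $p$ it gives the complex
$$\bigoplus_{k\ge0}F_{p-k}M\to\bigoplus_{k\ge0}F_{p-k}M,\qquad (u_k)\mapsto(fu_k-u_{k+1}).$$
This maps to $[M\to M_f]$ by $(u_k)\mapsto u_0$ and $(v_k)\mapsto\sum v_k/f^{k+1}$. So (b) gives the pole order bound: $F_p\mathcal H^1_X(M)$ lies in the image of $\sum_kf^{-k-1}F_{p-k}M$.

**Example 8 (sharper bounds for $\mathcal O_Y$).** For $X\subseteq Z$, apply (a) to the normalized complex $M=R\Gamma_Z\mathcal O_Y$. Let $E^Z_p$ be the image of the Ext sheaf in $\mathcal H^q_X(M)=\mathcal H^q_X(\mathcal O_Y)$.

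The middle term of (2) is a complex of $\mathcal O_{X_p}$-modules with a morphism to $\mathcal O_Y$. By Lemma 6(ii), this morphism factors through $R\mathcal Hom_{\mathcal O_Y}(\mathcal O_{X_p},\mathcal O_Y)$. Hence
$$F_p\subseteq E_p^Z\subseteq E^{\rm symb}_p,\qquad E_p^X=F_p,\qquad E_p^Y=E_p^{\rm symb}.$$

For instance, take $Y=\mathbb A^3$ with coordinates $x,y,t$. Let $f=x^2+y^3$, $Z=V(f)$ and $X=V(f,t)$. By [MP19, §10],
$$F_0\mathcal O_Y(*Z)=\mathcal J((1-\epsilon)Z)f^{-1}=(x,y)f^{-1}.$$
So $E^Z_0\mathcal H^2_X(\mathcal O_Y)=(x,y)\cdot[1/(ft)]$. This is strictly smaller than $E_0^{\rm symb}=\mathcal O_Y\cdot[1/(ft)]$.

## 5. Proof of Theorem 3

**Proof of (a).** Write $(-)^\vee=R\mathcal Hom(-,\mathcal O_Y)$, $\ell=p+s$, $D=G_{\rm red}$ and $j:U=Y\setminus X\to Y$. In $D^b\mathrm{MHM}(Y)$ there is a triangle
$$N\to\mathcal O_Y\to B\xrightarrow{+1},$$
with $N=R\Gamma_X\mathcal O_Y$ and $B=j_*\mathcal O_U=\mu_*\mathcal O_{Y'}(*D)$. We first construct a morphism $(I^{p+1})^\vee\to F_mB$.

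Local vanishing and Skoda's theorem for multiplier ideals [La, Theorem 9.4.1 and §9.6.C] give
$$R\mu_*\mathcal O_{Y'}(K_{Y'/Y}-\ell G)\simeq\mathcal J(I^\ell)\subseteq I^{p+1}.$$
Grothendieck duality for $\mu$ turns this inclusion into a morphism
$$(I^{p+1})^\vee\to R\mu_*\mathcal O_{Y'}(\ell G).\tag{5}$$

Let $y_i$ be local equations of the components $D_i$ through a point of $Y'$. By (H6), $F_m\mathcal O_{Y'}(*D)$ contains $\prod y_i^{-1-b_i}$ whenever $b_i\ge0$ and $\sum b_i\le m$. Take $b_i=\max\{0,\ell a_i-k_i-1\}$. Since $m\ge m(p)$, we obtain
$$\mathcal O_{Y'}(\ell G)\subseteq\mathcal O_{Y'}(K_{Y'/Y})\otimes F_m\mathcal O_{Y'}(*D).\tag{6}$$

Compute the direct image in (H4) with the Spencer resolution of $\mathcal D_{Y'\to Y}$. The resulting complex on $Y'$ ends in degree zero with $\omega_{Y'}(*D)\otimes\mu^*\mathcal D_Y$. So $u\mapsto u\otimes1$ is a filtered $\mu^{-1}\mathcal O_Y$-linear chain map from $\omega_{Y'}(*D)$ to this complex. Since $\dim Y'=\dim Y$, pushing forward and returning to left modules gives
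$$R\mu_*\big(\mathcal O_{Y'}(K_{Y'/Y})\otimes F_m\mathcal O_{Y'}(*D)\big)\to F_mB.\tag{7}$$

Composing (5), (6) and (7) gives $\alpha:(I^{p+1})^\vee\to F_mB$. Its restriction to $U$ is the identity of $\mathcal O_U$.

The complex $F_mB$ has no cohomology in negative degrees, so
$$\operatorname{Hom}(\mathcal O_Y,F_mB)=\Gamma(Y,F_m\mathcal H^0B)\subseteq\Gamma(U,\mathcal O_U).$$
Thus a morphism $\mathcal O_Y\to F_mB$ is determined by its restriction to $U$. It follows that the right square below commutes. We complete it to a morphism of triangles:
$$\begin{array}{ccccc}
(\mathcal O_Y/I^{p+1})^\vee&\to&\mathcal O_Y&\to&(I^{p+1})^\vee\\
\downarrow{\scriptstyle\beta}&&\Vert&&\downarrow{\scriptstyle\alpha}\\
F_mN&\to&\mathcal O_Y&\to&F_mB .
\end{array}$$

Compose $\beta$ with the first arrow of (2), taken for $Z=Y$, $M=\mathcal O_Y$ and index $m$. This gives
$$(\mathcal O_Y/I^{p+1})^\vee\to F_mN\to(\mathcal O_Y/I^{(m+1)})^\vee,$$
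compatibly with the morphisms to $\mathcal O_Y$.

By biduality, the composite is dual to a morphism $\mathcal O_Y/I^{(m+1)}\to\mathcal O_Y/I^{p+1}$ compatible with the morphisms from $\mathcal O_Y$. This is a homomorphism of sheaves sending $1$ to $1$. Hence $I^{(m+1)}\subseteq I^{p+1}$, and the homomorphism is the natural projection.

Taking cohomology gives the factorization in (a). Both consequences follow because $\sigma_m$, followed by the map to local cohomology, is the inclusion of $F_m$.

**Proof of (b).** The inclusion $F_p\subseteq E_p$ follows from Theorem 2(a). For the other inclusion, a finite affine cover reduces us to $Y$ affine and $I=(f_1,\dots,f_r)$.

The Koszul complex on $f_1^{p+1},\dots,f_r^{p+1}$ maps to $\mathcal O_Y/I^{p+1}$. So the map defining $E_p$ factors through Koszul cohomology with coefficients in $F_pM$. Every class in $E_p$ is therefore represented by a Čech cocycle with components in $g^{-p-1}F_pM\subseteq M_g$. Here $g$ runs through the products of $q$ distinct $f_i$.

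Fix such a $g$ and a good filtration $F'_\bullet$ on the holonomic module $M_g$. There are finitely many $u_j\in M$ with $F_pM\subseteq\sum_jF_p\mathcal D_Y\,u_j$ for all $p$. By the Leibniz rule,
$$g^{-p-1}F_pM\subseteq\sum_jF_p\mathcal D_Y\cdot g^{-2p-1}u_j .$$

Each $u_j$ satisfies a functional equation
$$P(\lambda)\,g^{\lambda+1}u_j=b(\lambda)\,g^\lambda u_j,$$
with $P\in\mathcal D_Y[\lambda]$ and $0\neq b\in\mathbb C[\lambda]$ [Ka]. If $P$ has order $h$, then $g^{-t}u_j\in F_h\mathcal D_Y\cdot g^{-t+1}u_j$ for all large integers $t$. It follows that $g^{-p-1}F_pM\subseteq F'_{c'(p+1)}M_g$ for some $c'$ independent of $p$.

The filtrations $F'$ induce a good filtration on the subquotient $\mathcal H^q_X(M)$ of $\bigoplus_gM_g$. Any good filtration is contained in a shift of the Hodge filtration. This proves (b). ∎

**Example 9 (sharpness).** If $X$ is smooth of codimension $c$, take its blow-up. Then $s=c$, $a_1=1$ and $k_1=c-1$, so $m(p)=p$.

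If $X$ is a simple normal crossing divisor of maximal multiplicity $e$, take $\mu=\mathrm{id}$ and $s=1$. Then $m(p)=ep$. By (H6), the class of $(y_1\cdots y_e)^{-p-1}$ lies in $E_p$ but not in $F_{ep-1}$.

## 6. Proofs of Theorem 4 and Corollary 5

**Step 1: reduction to a closed point.** Lift a transcendence basis of $\kappa/\mathbb C$ to $S$. It generates a subfield $L\subseteq S$, and $S$ is the local ring of a closed point on a smooth $L$-variety. Let $S'$ be a localization of $S\otimes_L\overline L$ at a maximal ideal.

The map $S\to S'$ is local and ind-étale. It preserves dimension and radical ideals, and it extends the maximal ideal to the maximal ideal. We also have $I_\nu^{(k)}S'\subseteq(I_\nu S')^{(k)}$. All modules and maps in the theorem commute with this flat base change.

Since $\overline L\cong\mathbb C$ as fields, we may assume that $S=\mathcal O_{Y,x}$ for a closed point $x$. We extend the $I_\nu$ to ideals of subvarieties of $Y$. Then $T$ is the stalk of a mixed Hodge module, also denoted by $T$. It is normalized by Theorem 2(a), and it has weights $\ge n+q$ by (H5).

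**Step 2: the inclusion $F_{k-1}T\to T$ factors through $A\to T$.** We use induction on $r$, the case $r=0$ being trivial. Let $A'\to T'$ be the corresponding map for the first $r-1$ ideals. Theorem 2(a) with coefficients $T'$, together with the inductive hypothesis, gives the required factorization:
$$F_{k-1}T\to\operatorname{Ext}^{q_r}_S(S/I_r^{(k)},F_{k-1}T')\to\operatorname{Ext}^{q_r}_S(S/J_r,A')=A\to T .$$

**Step 3: the image contains a Hodge piece.** Let $\iota:\{x\}\to Y$ and $V=H^i\iota^!T$. By (H2), represent $\iota_*\iota^!T$ by a complex $N$ with terms supported at $x$. These terms are injective $S$-modules, so
$$\operatorname{Hom}_S(\kappa,N)\simeq R\operatorname{Hom}_S(\kappa,T),\qquad \operatorname{Ext}^i_S(\kappa,T)=V_{\mathbb C}.$$

The inclusion of the subcomplex $\operatorname{Hom}_S(\kappa,F_{k-1}N)$ factors through $R\operatorname{Hom}_S(\kappa,F_{k-1}T)$. By (H6) and strictness, the $i$-th cohomology of this subcomplex is $F^{n-k+1}V_{\mathbb C}$. With Step 2, this shows that
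$$F^{n-k+1}V_{\mathbb C}\subseteq\operatorname{im}\big(\operatorname{Ext}^i_S(\kappa,A)\to V_{\mathbb C}\big).$$

**Step 4: Hodge numbers.** Write the Hodge types of $V$ as $(n-a,n-b)$. The complex $N$ is normalized, so $F^{n+1}V_{\mathbb C}=0$ and $a\ge0$. Hodge symmetry gives $b\ge0$. By (H5), $V$ has weights $\ge n+q+i$, so $a+b\le d$.

The dimension of $F^{n-k+1}V_{\mathbb C}$ is the sum of the Hodge numbers with $a<k$. If $k>d$, every type satisfies $a<k$, and the map is surjective. If $2k>d$, every type satisfies $a<k$ or $b<k$. By Hodge symmetry, the types with $a<k$ then account for at least half of $\dim V$. Varbaro [Va] uses Hodge symmetry on $H^1$ in a similar way.

**Step 5: the case $r=1$, $i\le1$.** If $d\le0$, Step 4 already gives surjectivity for every $k\ge1$. So assume $q+i<n$. We may also assume that $x$ lies on $X=V(I_1)$, since otherwise $T=0$.

There is a spectral sequence of mixed Hodge structures
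$$\mathsf E_2^{u,v}=H^u\iota^!\mathcal H^v_X(\mathcal O_Y)\Longrightarrow H^{u+v}\iota^!\mathcal O_Y .$$
Its terms vanish for $u<0$, and its abutment vanishes unless $u+v=n$.

Since $i\le1$, no nonzero differential enters the position $(i,q)$. By (H5), every differential leaving that position has a target of weights $\ge n+q+i+1$. Therefore
$$W_{n+q+i}V\subseteq\mathsf E_\infty^{i,q}=0 .$$
(For $i=0$, compare [PP, Proposition 6.4].) Thus $a+b\le d-1$, and Step 4 applies with $d-1$ in place of $d$. This proves Theorem 4. ∎

**Proof of Corollary 5.** Let $q\ge n-2k$ and $\mathfrak p\in\operatorname{Ass}H^q_I(S)$. Apply Theorem 4 to $S_{\mathfrak p}$ with $r=1$ and $i=0$. Since $\dim S_{\mathfrak p}-q-1<2k$, the module $\operatorname{Ext}^q_S(S/J,S)_{\mathfrak p}$ has nonzero socle. So $\mathfrak p$ is an associated prime of $\operatorname{Ext}^q_S(S/J,S)$. The bound on $\operatorname{cd}(S,I)$ follows because this Ext module vanishes for $q>\operatorname{pd}S/J$. ∎

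The term $n-2k-1$ cannot be lowered for $k=1$ or $k=2$.

* For the maximal minors of a generic $2\times3$ matrix, $n=6$, $\operatorname{pd}S/I=2$ and $\operatorname{cd}(S,I)=3$.
* For the $4\times4$ Pfaffians of a generic skew-symmetric $5\times5$ matrix, $n=10$, $\operatorname{pd}S/I^2=3$ by [He], and $\operatorname{cd}(S,I)=5$.

Both cohomological dimensions can be read from [RWW]. I do not know whether the term is optimal for every $k$.
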